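\documentclass[aps,pre,onecolumn,longbibliography]{revtex4-2}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\EE}{\mathbb E}
\newcommand{\kk}{\mathbf k}
\newcommand{\RR}{\mathcal R}
\newcommand{\Tc}{T_{\rm c}}
\newcommand{\sigc}{\sigma_{\rm c}}
\newcommand{\vc}{v_{\rm c}}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Maximal condensate fluctuations of an ideal Bose gas in harmonic traps of arbitrary anisotropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fixing the energy of a trapped ideal Bose gas lowers the maximum of its condensate-number variance. Recent numerical work found that the ratio $\RR(N)$ of the microcanonical and canonical maxima approaches $\RR_\infty\approx0.391$ very slowly, at a pace that depends on the trap shape. We determine this ratio analytically. We prove that both maxima are given by cumulants of the thermal cloud at the critical point, with an error bound valid for all harmonic traps, including incommensurate ones and those whose anisotropy grows with $N$. All traps obey one scaling law, $\RR=(\RR_\infty+y)/(1+y)+o(1)$, with an explicit parameter $y$. A cigar-shaped trap reaches $\RR_\infty$ if and only if its aspect ratio is $o(N^{1/4})$. At fixed anisotropy the deviation from $\RR_\infty$ is of order $N^{-1/3}\ln N$, and we obtain all terms up to a remainder $o(N^{-1/2})$, together with the positions of both maxima.
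\end{abstract}

\maketitle

\section{Introduction}

The grand canonical, canonical (CE), and microcanonical (MCE) ensembles agree on the mean occupation of a Bose--Einstein condensate, but not on its variance~\cite{Ziff,Review}. Below the transition, the grand canonical variance is of order $N^2$. In a three-dimensional harmonic trap, fixing the particle number reduces it to order $N$~\cite{Politzer}. Fixing the energy as well multiplies it by~\cite{Navez,HKK,Idziaszek}
\begin{equation}
\RR_\infty=1-\frac{3\zeta(3)^2}{4\zeta(2)\zeta(4)}\approx0.3913 .
\end{equation}

This suppression is of experimental interest. Condensate fluctuations have been observed close to their maximum~\cite{Kristensen}, and they lie below the canonical prediction~\cite{Christensen}. The natural quantity to compare with is therefore the ratio $\RR(N)$ of the two maxima~\cite{Kruk23}. Augustynowicz \textit{et al.}~\cite{Source} computed it with a segmented-contour method for three trap geometries. They found deviations from $\RR_\infty$ up to $N=10^{10}$ and a strong dependence on the anisotropy. The law of convergence and its dependence on the trap were left undetermined.

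The available analytical results do not supply this law. The formulas of Refs.~\cite{Navez,HKK} treat the condensate as an unlimited reservoir and have no maximum. The canonical critical region was described in Refs.~\cite{KK,TKK}, and the position of the canonical maximum was estimated by a saddle-point calculation in Ref.~\cite{IR}. The rigorous results closest to our problem~\cite{CD,DL} concern the canonical ensemble, a fixed trap, and temperatures below the transition.

In this work, we find $\RR(N)$ for every harmonic trap and prove the resulting formulas. Equation~\eqref{eq:ratio} expresses it through three cumulants, with an error bound independent of the trap. Equation~\eqref{eq:scaling} reduces the dependence on $N$ and on all frequencies to one parameter. Equation~\eqref{eq:expansion} gives the rate of convergence at fixed anisotropy. For the isotropic trap it reads
\begin{equation}
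\RR(N)=0.3913+\frac{0.1967\ln N+0.2113}{N^{1/3}}+0.1714\sqrt{\frac{\ln N}{N}}+o(N^{-1/2}),
\label{eq:iso}
\end{equation}
where the decimals are rounded values of closed-form constants.

Section~\ref{sec:system} introduces the ensembles and the cumulants. Sections~\ref{sec:CE} and \ref{sec:MCE} describe the statistics of the thermal cloud, from which Sec.~\ref{sec:maxima} obtains the two maxima. We then turn to the scaling law, to the rate of convergence, and to non-Gaussian statistics in elongated traps. The technical estimates are proved in Appendix~\ref{app}.

\section{Physical system, ensembles, and cumulants}
\label{sec:system}

We consider $N$ noninteracting bosons in a trap with frequencies $\omega_1\le\omega_2\le\omega_3$, in units $\hbar=k_{\rm B}=\omega_1=1$. The single-particle energies are
\begin{equation}
\varepsilon_\kk=k_1+\omega_2k_2+\omega_3k_3,\qquad k_i=0,1,2,\dots .
\end{equation}
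The frequencies $\omega_2,\omega_3$ are arbitrary and may depend on $N$. We write $X=\sum_{\kk\ne0}n_\kk=N-n_0$ for the number of excited atoms, $H=\sum_\kk\varepsilon_\kk n_\kk$ for the energy, and $b=1/T$.

The CE weights the $N$-particle states by $e^{-bH}$. The MCE gives equal weight to those with $E\le H<E+1$. For integer $\omega_2,\omega_3$, as in the three geometries of Ref.~\cite{Source}, this fixes the energy exactly. We study
\begin{equation}
\mathcal V_{\rm CE}=\sup_{T>0}\Var_N(n_0),\qquad
\mathcal V_{\rm MCE}=\sup_{E\ge0}\Var_{N,E}(n_0),\qquad
\RR(N)=\frac{\mathcal V_{\rm MCE}}{\mathcal V_{\rm CE}} .
\end{equation}
The notation $A\lesssim B$, or $A=O(B)$, means $|A|\le CB$, and $A\asymp B$ means that $A\lesssim B\lesssim A$. Except in Sec.~\ref{sec:rate}, constants do not depend on the trap. The letter $c$ denotes a positive constant of this kind.

\subsection{Cumulants of the thermal cloud}

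For $w<b$, let $P_{w,b}$ be the distribution in which the excited occupations are independent and geometric, with means $\bar n_\kk=(e^{b\varepsilon_\kk-w}-1)^{-1}$. The joint cumulants of $X$ and $H$ are
\begin{equation}
\kappa_{pq}(w,b)=\sum_{\kk\ne0}\sum_{r\ge1}r^{p+q-1}\varepsilon_\kk^q\,e^{r(w-b\varepsilon_\kk)},
\qquad \kappa_p=\kappa_{p0}.
\end{equation}
We set $\sigma^2=\kappa_2$, $\rho=\kappa_{11}/\sqrt{\kappa_2\kappa_{02}}$, $a=\kappa_{11}/\kappa_{02}\le1$, and
\begin{equation}
v_{\rm CE}=\sigma^2,\qquad
v_{\rm MCE}=\sigma^2(1-\rho^2)=\Var(X-aH)=\min_{a'}\Var(X-a'H).
\end{equation}
When a statement holds in both ensembles, we write simply $v$ and $\mathcal V$. We also need
\begin{equation}
Z(t)=\prod_{i=1}^3\frac1{1-e^{-t\omega_i}},\qquad z(t)=Z(t)-1,\qquad M=e^{w-b}Z(b).
\end{equation}
For $b\le1$ and $w\le b/2$, Appendix~\ref{app:cum} shows that
\begin{equation}
\begin{gathered}
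\kappa_{pq}\lesssim T^q\kappa_p,\qquad \kappa_{p+1}\lesssim T\kappa_p,\qquad \kappa_0\lesssim M\le\kappa_1\lesssim M\ln(eT),\qquad \kappa_1^2\lesssim M\sigma^2,\\
\kappa_{01}\asymp TM,\qquad \kappa_{02}\asymp T^2M,\qquad v\asymp\sigma^2,\qquad |\partial_w\ln v|+|\partial_b\ln v|\lesssim T .
\end{gathered}
\label{eq:bounds}
\end{equation}
At $w=0$, both $b\bar n_\kk$ and $b^2\bar n_\kk(1+\bar n_\kk)$ decrease with $b$. Consequently,
\begin{equation}
\kappa_1/T\quad\text{and}\quad v/T^2\quad\text{are nondecreasing in }T\qquad(w=0).
\label{eq:mono}
\end{equation}

We define the finite-size critical temperature by $\kappa_1(0,1/\Tc)=N$. A subscript c denotes values at $(0,1/\Tc)$. Our small parameter is
\begin{equation}
\eta=\sigc/N .
\end{equation}
Comparison with the isotropic trap gives $\Tc\gtrsim N^{1/3}$, and the modes $(k,0,0)$ alone give $N\gtrsim\Tc\ln\Tc$. Since $\sigc^2\le N(1+\Tc)$, we have $\eta^2\lesssim1/\ln N$. Thus $\eta\to0$ uniformly over all traps.

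\subsection{The reservoir approximation and its limitations}

Let $Q_{w,E}$ be the distribution of the excited occupations with weight $e^{wX}$ on the shell $E\le H<E+1$, with no restriction on $X$. For every $w<b$ and $n\ge0$, the definitions give
\begin{equation}
P_N(n_0=n)\propto e^{wn}P_{w,b}(X=N-n),\qquad
P_{N,E}(n_0=n)\propto e^{wn}Q_{w,E}(X=N-n).
\label{eq:exact}
\end{equation}
We call $P_{w,b}$, and $Q_{w,E}$ with $E=\kappa_{01}(w,b)$, the reference distributions. In either of them, $\mu$ and $s^2$ denote the mean and variance of $X$, and $\xi=(X-\kappa_1)/\sigma$.

At $w=0$, Eq.~\eqref{eq:exact} says that $X$ follows the reference distribution truncated at $N$~\cite{KK,CD}. Ignoring the truncation is the reservoir, or Maxwell's demon, approximation. It leads to the variances $v_{\rm CE}$ and $v_{\rm MCE}$~\cite{Navez,HKK}, which grow without bound with $T$. The maximum is created by the truncation, so this must be controlled at every temperature and energy.

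\section{Main Results}

\subsection{Truncation method: statistics in the canonical ensemble}
\label{sec:CE}

In the CE, $\mu=\kappa_1$ and $s^2=v_{\rm CE}$ exactly. For $\sigma\ge1$, we also have (Appendix~\ref{app:cum})
\begin{equation}
\EE\,e^{|\xi|/4}\lesssim1 .
\label{eq:expmom}
\end{equation}

Consider any sequence of traps and parameters with $\sigma\to\infty$. Order the numbers $\bar n_\kk/\sigma$ decreasingly. Along a subsequence, the $j$th one tends to a limit $A_j$ for every $j$, with $\sum_jA_j^2\le1$. The $p$th cumulant of $n_\kk$ is a polynomial in $\bar n_\kk$ with leading term $(p-1)!\,\bar n_\kk^p$ and no constant term. Moreover, $\sum_\kk\bar n_\kk^q\le\sigma^{\max(q,2)}$, and the $j$th ordered number is at most $j^{-1/2}$. By dominated convergence, $\kappa_p/\sigma^p\to(p-1)!\sum_jA_j^p$ for $p\ge3$. Hence $\xi$ converges in distribution, with all moments, to
\begin{equation}
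L=\sum_jA_j(\mathcal E_j-1)+g\,\mathcal N,\qquad g^2=1-\sum_jA_j^2 .
\label{eq:limit}
\end{equation}
Here the $\mathcal E_j$ are unit exponential variables, $\mathcal N$ is standard normal, and all are independent. For a fixed trap, such limits were obtained in Ref.~\cite{CD}.

Convolutions and weak limits preserve log-concavity~\cite{Prekopa}, so $L$ has a log-concave density. If $w=0$ and $T\to\infty$, its support is the whole line. This is clear when $g>0$. When $g=0$ we have $A_1>0$, and the modes $(k,0,0)$ contribute $A_1/k$, so $\sum_jA_j=\infty$. Then $L$ is unbounded in both directions.

Two facts about truncation will be used in both ensembles. First, let $\hat X$ have mean $0$ and variance $1$. Put $\pi_j(x)=\EE[\hat X^j\one_{\hat X>x}]$ and $\Var(\hat X\,|\,\hat X\le x)=1-D(x)$. Direct calculation gives
\begin{equation}
D=\frac{\pi_2-\pi_0}{1-\pi_0}+\frac{\pi_1^2}{(1-\pi_0)^2},
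\qquad\text{so}\qquad
3\pi_0\le\tfrac34\pi_2\le D\le2\pi_2\quad(x\ge2),
\label{eq:D}
\end{equation}
where we used $\pi_0\le\pi_2/4\le1/4$ and $\pi_1^2\le\pi_0\pi_2$.

Second, if $L$ has a log-concave density that is positive on the whole line, then
\begin{equation}
\Var(L\,|\,L\le x)<\Var L\qquad\text{for every real }x.
\label{eq:strict}
\end{equation}
For large $x$ this follows from Eq.~\eqref{eq:D}. It extends to all $x$ because the left side is nondecreasing, a known property~\cite{HH} that is quickly verified. Let $\Phi_0$ be the distribution function of $L$, and let $\Phi_{j+1}(x)=\int_{-\infty}^x\Phi_j$. These functions are log-concave~\cite{Prekopa}. The conditional variance equals $2\Phi_2/\Phi_0-\Phi_1^2/\Phi_0^2$, and its derivative is $2\Phi_0'(\Phi_1^2-\Phi_0\Phi_2)/\Phi_0^3\ge0$.

\subsection{Statistics of the thermal cloud at fixed energy}
\label{sec:MCE}

The microcanonical reference distribution has the same structure. Suppose that
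\begin{equation}
T\ge T_*,\qquad w\le b/2,\qquad M\ge\ln^2T,
\label{eq:adm}
\end{equation}
where $T_*$ is a large absolute constant. At $w=0$ we have $M\gtrsim T$, so the last condition is automatic. Appendix~\ref{app:shell} proves that, under $Q_{w,E}$ with $E=\kappa_{01}(w,b)$,
\begin{equation}
\mu=\kappa_1+O\big(\sigma M^{-1/2}+\sigma b\big),\qquad
s^2=v_{\rm MCE}\big[1+O(M^{-1}+b)\big],\qquad
\EE\,e^{|\xi|/8}\lesssim1 .
\label{eq:shell}
\end{equation}
It also proves that any sequence obeying Eq.~\eqref{eq:adm} with $T\to\infty$ has a subsequence along which $\xi$ converges to the variable~\eqref{eq:limit} with
\begin{equation}
g^2\quad\text{replaced by}\quad g^2-\lim\rho^2\ge0 .
\label{eq:limitMCE}
\end{equation}
Fixing the energy thus acts only on the Gaussian component. The limit is nondegenerate, because $v\asymp\sigma^2$. The statements above about log-concavity and support apply to it unchanged.

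The error $O(b)$ in $s^2$ comes from the finite width of the shell and is too large for our purposes. At $w=0$, Appendix~\ref{app:incomm} improves it to
\begin{equation}
s^2=v_{\rm MCE}[1+O(\Delta)],\qquad
\Delta=\frac1M+b\min\{1,\delta\ln M\},\qquad
\delta=\frac{\sigma\omega_3}{T\sqrt M},
\label{eq:refined}
\end{equation}
and shows that $\Delta\lesssim\eta\ln(1/\eta)$ for $\Tc/2\le T\le\Tc$.

\subsection{The maxima of fluctuations in CE and MCE}
\label{sec:maxima}

\emph{Result 1.} For all $N$ larger than an absolute constant, and for all frequencies, $\mathcal V=\vc[1+O(\eta\ln(1/\eta))]$ in both ensembles. In particular,
\begin{equation}
\RR(N)=\left(1-\frac{\kappa_{11}^2}{\kappa_2\kappa_{02}}\right)_{\!\rm c}\left[1+O\!\left(\eta\ln\frac1\eta\right)\right].
\label{eq:ratio}
\end{equation}

To prove this, we label the energies by $E=\kappa_{01}(0,1/T)$, so that $T$ parametrizes both ensembles. We divide the temperature axis at $\Tc(1-3\eta)$ and at $T_1=\Tc(1+K\eta)$. The constant $K$ is chosen below.

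\emph{Condensed regime.} For $T<T_*$ the variance is $O(1)$. Indeed, $\langle X^2\rangle_N\le\kappa_2+\kappa_1^2$ in the CE, and $X<E+1$ in the MCE.

For $T_*\le T\le\Tc(1-3\eta)$, take $w=0$. Equation~\eqref{eq:mono} gives $N-\kappa_1\ge3\sigc$. By Eq.~\eqref{eq:shell}, $\mu\le\kappa_1+\sigc/2$ and $s\le5\sigc/4$ if $T_*$ is large enough. Hence $x=(N-\mu)/s\ge2$, and Eq.~\eqref{eq:D} with $\hat X=(X-\mu)/s$ yields
\begin{equation}
\Var(n_0)=s^2[1-D(x)]\le s^2 .
\label{eq:cold}
\end{equation}
For $T\le\Tc/2$, this is at most $2v\le\vc/2$. For $T\ge\Tc/2$, it is at most $\vc[1+O(\eta\ln(1/\eta))]$, by Eqs.~\eqref{eq:mono} and \eqref{eq:refined}.

For the matching lower bound, take $T=\Tc[1-K'\eta\ln(1/\eta)]$ with a large constant $K'$. Then $x\ge\frac12K'\ln(1/\eta)$, and the exponential moment gives $D\lesssim e^{-cx}\le\eta$. By Eqs.~\eqref{eq:bounds} and \eqref{eq:refined}, $s^2=\vc[1+O(\eta\ln(1/\eta))]$. It remains to show that the other two regimes give at most $(1-c)\vc$.

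\emph{Critical window.} Fix $K$, and take any sequence of traps and temperatures with $N\to\infty$ and $\Tc(1-3\eta)\le T\le T_1$. Again let $w=0$. By Eq.~\eqref{eq:bounds}, $v/\vc\to1$ and $(N-\kappa_1)/\sigma$ stays bounded. Along a subsequence, the latter tends to some $x$ and $\xi$ tends to some $L$. The exponential moment allows us to pass to the limit in the truncated moments, so
\begin{equation}
\frac{\Var(n_0)}{\vc}\longrightarrow\frac{\Var(L\,|\,L\le x)}{\Var L}<1
\end{equation}
by Eq.~\eqref{eq:strict}. As the sequence was arbitrary, the ratio is uniformly bounded away from $1$ for large $N$.

\emph{Normal regime.} For $T>\Tc$, let $w(T)<0$ solve $\kappa_1(w,1/T)=N$. This function is continuous and decreasing. Equation~\eqref{eq:mono} gives
\[
K\sigc\le\kappa_1(0,1/T_1)-N\le|w(T_1)|\,\kappa_2(0,1/T_1)\le2|w(T_1)|\sigc^2
\]
for large $N$. Therefore
\begin{equation}
|w(T)|\ge K/(2\sigc)\qquad(T\ge T_1).
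\label{eq:wlower}
\end{equation}
We also have $\sigma\le\sigc$ along this curve. The occupations $\bar n_\kk$ and their critical values $\bar n_\kk^{\rm c}$ cross once as functions of the energy, at a value $n_*$. At lower energies $n_*<\bar n_\kk<\bar n^{\rm c}_\kk$, and at higher energies $\bar n^{\rm c}_\kk<\bar n_\kk<n_*$. Both sequences sum to $N$, so
\[
\sigma^2-\sigc^2=\sum_{\kk\ne0}(\bar n_\kk-\bar n^{\rm c}_\kk)(\bar n_\kk+\bar n^{\rm c}_\kk-2n_*)\le0 .
\]

In the CE we use Eq.~\eqref{eq:exact} with $w=w(T)$. In the MCE we relabel the energies by $E=\kappa_{01}(w(T),1/T)$. This expression is continuous in $T$, is at most $\kappa_{01}(0,1/T_1)$ at $T_1$, and is $\gtrsim NT/\ln(eT)$. It therefore covers all remaining energies with $T\ge T_1$. If $E\le N^4$, then $T\le N^4$ and $M\gtrsim N/\ln N$, so Eq.~\eqref{eq:adm} holds. For $E>N^4$, a counting argument in Appendix~\ref{app:high} gives $\Var(n_0)=O(1)$.

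Fix $\alpha>0$. Every limit $L$ is log-concave, nondegenerate, and centered, so it falls in $(-\alpha,0)$ with positive probability. Arguing along subsequences, we find $c_\alpha>0$, independent of $K$, such that the reference probability of $N-\alpha\sigma\le X\le N$ exceeds $c_\alpha$ for large $N$. Equation~\eqref{eq:exact} then bounds the probability of $n_0\ge\alpha\sigma+u$ by $e^{-|w|u}/c_\alpha$. With Eq.~\eqref{eq:wlower},
\begin{equation}
\langle n_0^2\rangle\le2\alpha^2\sigma^2+\frac4{c_\alpha w^2}\le\sigc^2\left(2\alpha^2+\frac{16}{c_\alpha K^2}\right).
\end{equation}
Since $\vc\asymp\sigc^2$, choosing first $\alpha$ and then $K$ makes this smaller than $\vc/2$. This completes the proof.

\subsection{The ratio of maxima for arbitrary anisotropy}
\label{sec:scaling}

Let $T_0=[N\omega_2\omega_3/\zeta(3)]^{1/3}$ be the usual semiclassical transition temperature. Restoring units, we define
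\begin{equation}
y=\frac{\hbar\omega_3}{k_{\rm B}T_0}\,\Gamma,\qquad
\Gamma=\frac{\omega_2}{\omega_1}+\frac1{\zeta(2)}\ln\frac{\omega_3}{\omega_2}.
\end{equation}

\emph{Result 2.} As $N\to\infty$, uniformly over all frequencies,
\begin{equation}
\RR(N)=\frac{\RR_\infty+y}{1+y}+o(1).
\label{eq:scaling}
\end{equation}

For the proof, put $\tau_i=T/\omega_i$, $\Theta=\tau_1\tau_2\tau_3$, and $Y=\Gamma/\tau_3$. For $w=0$ and $\tau_3\ge1$, we have $M\asymp\Theta$, and Appendix~\ref{app:sums} gives
\begin{equation}
\begin{gathered}
\frac{\kappa_1}{\zeta(3)\Theta},\quad\frac{\kappa_{11}}{3\zeta(3)T\Theta},\quad\frac{\kappa_{02}}{12\zeta(4)T^2\Theta}=1+O(d),
\qquad d=\frac1{\tau_3}+\frac{\ln(e\omega_2)}{\tau_2\tau_3},\\
\frac{\kappa_2}{\zeta(2)\Theta}=1+Y+O\!\left(\frac{\ln(e\tau_3)}{\tau_3}\right).
\end{gathered}
\label{eq:sums}
\end{equation}
The term $Y$ is the contribution of the lowest line and plane of modes. They add to the variance of $X$ while carrying little energy.

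By Result 1, it suffices to show that $\rho^2-(1-\RR_\infty)/(1+y)\to0$ at $T=\Tc$ along every sequence of traps. After passing to a subsequence, one of three cases occurs. In the last two we use the bound $\rho^2\lesssim N^2/(M\sigma^2)$, which follows from Eq.~\eqref{eq:bounds}. Note also that $y=Y[\zeta(3)\Theta/N]^{1/3}$, and that $d=o(1+\sqrt Y)$ when $\tau_3\to\infty$, because $Y\ge\omega_2/\tau_3$.

(i) If $\tau_3\to\infty$ and $Y$ is bounded, then $d\to0$ and $y/Y\to1$. The claim follows directly from Eq.~\eqref{eq:sums}.

(ii) If $\tau_3\to\infty$ and $Y\to\infty$, then $\rho^2\lesssim(1+d)^2/Y\to0$ and $y\gtrsim Y/(1+d)^{1/3}\to\infty$.

(iii) Let $\tau_3$ be bounded. Lowering each $\omega_i$ to $\min(\omega_i,T)$ can only increase $\kappa_1$, so Eq.~\eqref{eq:sums} gives $N\lesssim\tau_1(\tau_2+\ln\tau_1)$. Furthermore, $M\gtrsim\tau_1(1+\tau_2)$ and $\sigma^2\gtrsim\tau_1^2+\tau_1\tau_2\ln(1+\tau_2)$. The last bound follows from the modes $(k,0,0)$ and from the terms $r\le\tau_2$ of $\sigma^2=\sum_rrz(rb)$. Since $\tau_1\to\infty$,
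\[
\rho^2\lesssim\frac{\tau_2}{\tau_1+\tau_2\ln(1+\tau_2)}+\frac{\ln^2\tau_1}{\tau_1}\longrightarrow0 .
\]
From $T\lesssim\omega_3$ and $\Gamma\gtrsim\ln(e\omega_3)$ we also get $\omega_2N\lesssim\omega_3^2\Gamma$. Hence $y^3=\zeta(3)\Gamma^3\omega_3^2/(\omega_2N)\gtrsim\Gamma^2\to\infty$. This proves Eq.~\eqref{eq:scaling}.

It follows that $\RR\to\RR_\infty$ if and only if $y\to0$. The possible limits of $\RR$ fill the interval $[\RR_\infty,1]$, so no harmonic trap suppresses the maximum by more than the factor $\RR_\infty$ as $N\to\infty$. Whenever $y$ is bounded, $\eta\asymp N^{-1/2}$, and the error in Eq.~\eqref{eq:ratio} is $O(N^{-1/2}\ln N)$.

For a cigar with frequencies $(1,\lambda,\lambda)$ and a pancake with frequencies $(1,1,\lambda)$,
\begin{equation}
y_{\rm cigar}=\left[\frac{\zeta(3)\lambda^4}{N}\right]^{1/3},\qquad
y_{\rm pancake}=\left[1+\frac{\ln\lambda}{\zeta(2)}\right]\left[\frac{\zeta(3)\lambda^2}{N}\right]^{1/3}.
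\end{equation}
The crossovers lie at $\lambda\asymp N^{1/4}$ and $\lambda\asymp N^{1/2}(\ln N)^{-3/2}$, respectively. A cigar with $\lambda=100$ and $N=10^{10}$ still has $y\approx0.23$, for which the scaling function is about $0.50$. This accounts for the persistent deviations reported in Ref.~\cite{Source}.

\subsection{Rate of convergence at fixed anisotropy}
\label{sec:rate}

We now fix the frequencies, which need not be commensurate. Let $\bar\omega$ be their geometric mean, $\tau=T/\bar\omega$, and $\bar z(t)=z(t/\bar\omega)$. The trap enters through two numbers,
\begin{equation}
\Lambda=\frac{\omega_1+\omega_2+\omega_3}{2\bar\omega},\qquad
I=\int_0^\infty\left[t\bar z(t)-\frac1{t^2}-\frac{\Lambda}{t}\one_{t<1}\right]dt .
\end{equation}

\emph{Result 3.} With $\gamma$ denoting Euler's constant,
\begin{equation}
\begin{aligned}
\RR(N)={}&\RR_\infty+(1-\RR_\infty)\left[\frac{\zeta(3)}N\right]^{1/3}
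\left\{\frac{\Lambda}{3\zeta(2)}\ln\frac N{\zeta(3)}+\frac{\Lambda\gamma+I}{\zeta(2)}+\frac{\Lambda\zeta(3)}{2\zeta(4)}-\frac{4\Lambda\zeta(2)}{3\zeta(3)}\right\}\\
&+\RR_\infty\big(1-\sqrt{\RR_\infty}\big)\sqrt{\frac{\zeta(2)\ln N}{\zeta(3)N}}+o(N^{-1/2}).
\end{aligned}
\label{eq:expansion}
\end{equation}
Put $r_{\rm CE}=1$ and $r_{\rm MCE}=\RR_\infty$. In each ensemble, with the corresponding $r$, every maximizer satisfies
\begin{equation}
\frac{T_{\max}}{\Tc}=1-\frac13\sqrt{\frac{r\,\zeta(2)\ln N}{\zeta(3)N}}+o(N^{-1/2}),
\label{eq:position}
\end{equation}
where in the MCE $E_{\max}=\kappa_{01}(0,1/T_{\max})$.

The proof begins with the cumulants at $w=0$. Expansions of this type were derived in Ref.~\cite{HKK}, and Appendix~\ref{app:sums} gives a direct derivation:
\begin{equation}
\begin{aligned}
\kappa_1&=\zeta(3)\tau^3+\Lambda\zeta(2)\tau^2+O(\tau\ln\tau),&
\kappa_{11}/T&=3\zeta(3)\tau^3+2\Lambda\zeta(2)\tau^2+O(\tau\ln\tau),\\
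\kappa_2&=\zeta(2)\tau^3+[\Lambda(\ln\tau+\gamma)+I]\tau^2+O(\tau),&
\kappa_{02}/T^2&=12\zeta(4)\tau^3+6\Lambda\zeta(3)\tau^2+O(\tau).
\end{aligned}
\label{eq:fixed}
\end{equation}
Since $\tau_{\rm c}=[N/\zeta(3)]^{1/3}+O(1)$, the first line of Eq.~\eqref{eq:expansion} equals $1-\rho_{\rm c}^2$ up to $O(N^{-2/3}\ln^2N)$. The second line is due to the truncation, to which we now turn.

Let $\ell=\sqrt{\ln N}$. By Sec.~\ref{sec:maxima}, only the condensed regime with $T\ge\Tc/2$ matters. There $\Delta=O(N^{-2/3}\ln N)$. Consider first $N-\kappa_1\le2\ell\sqrt{\vc}$. In this range Eq.~\eqref{eq:fixed} gives $v/\vc=\kappa_1/N+o(N^{-1/2})$, and Eq.~\eqref{eq:shell} gives $x=(N-\kappa_1)/\sqrt{\vc}+o(1)$. Equation~\eqref{eq:cold} becomes
\begin{equation}
\frac{\Var(n_0)}{\vc}=\left[1-\frac{x\sqrt{\vc}}N+o(N^{-1/2})\right][1-D(x)].
\label{eq:balance}
\end{equation}
At lower temperatures, Eq.~\eqref{eq:mono} bounds this ratio by $1-2\ell\sqrt{\vc}/N+o(N^{-1/2})$.

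To estimate $D$, let $\Psi(t)=\ln\EE\,e^{t\hat X}$ for $|t|\le2\ell$. Then $s^2\Psi''(t)$ is the variance of $X$ in $P_{w,b}$ or $Q_{w,E}$ at $w=t/s=O(\ell N^{-1/2})$. In the MCE, Eq.~\eqref{eq:bounds} gives $\partial_w\ln\kappa_{01}\lesssim T$ and $-\partial_b\ln\kappa_{01}\asymp T$. We can therefore find $b'=b+O(w)$ with $\kappa_{01}(w,b')=E$ and apply Eq.~\eqref{eq:shell} at $(w,b')$. In both ensembles, Eq.~\eqref{eq:bounds} then yields $\Psi''=1+O(T|w|+b)=1+O(\ell N^{-1/6})$. Hence
\begin{equation}
\Psi(t)=t^2/2+o(1)\qquad\text{uniformly for }|t|\le2\ell .
\end{equation}

Fix $\alpha>0$. The inequality $u^2\le x^2e^{x(u-x)}$ for $u\ge x\ge2$ gives $\pi_2(x)\lesssim x^2e^{-x^2/2}$ for $2\le x\le2\ell$. Thus $D=o(N^{-1/2})$ at $x=\ell+\alpha+o(1)$.

For a lower bound, weight the distribution by $e^{t\hat X}$ with $t=\ell-2\alpha/3$. Under this weight, $\hat X-t$ has the logarithmic generating function $u^2/2+o(1)$ and tends to a standard normal variable. It lies in $(-\alpha/3,\alpha/3)$ with probability at least some $c_\alpha>0$. Removing the weight, we obtain for $2\le x\le\ell-\alpha$
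\begin{equation}
D(x)\ge3\pi_0(\ell-\alpha)\ge c_\alpha e^{-t^2/2-t\alpha/3}\ge c_\alpha e^{-(\ell-\alpha/3)^2/2}\gg\ell N^{-1/2}.
\end{equation}

In Eq.~\eqref{eq:balance}, the value at $x=\ell+\alpha$ therefore exceeds all values with $x\le\ell-\alpha$ or $x\ge\ell+2\alpha$. As $\alpha$ is arbitrary, the maximum lies at $x=\ell+o(1)$, and
\begin{equation}
\mathcal V=\vc\left[1-\frac{\sqrt{\vc\ln N}}N+o(N^{-1/2})\right],\qquad
\vc=\frac{r\,\zeta(2)N}{\zeta(3)}\left[1+O(N^{-1/3}\ln N)\right].
\end{equation}
Dividing the two maxima gives Eq.~\eqref{eq:expansion}. Inserting $N-\kappa_1=\sqrt{\vc}\,[\ell+o(1)]$ into Eq.~\eqref{eq:fixed} gives Eq.~\eqref{eq:position}.

For the isotropic trap, $\Lambda=3/2$. The number $I$ is the finite part at $u=2$ of the Mellin transform of $z$, which is the gamma function times $\frac12\zeta(u-2)+\frac32\zeta(u-1)+\zeta(u)$. This gives $I=5/4+\zeta(2)$ and hence Eq.~\eqref{eq:iso}.

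Equation~\eqref{eq:position} also corrects the saddle-point estimate of Ref.~\cite{IR}. That estimate places the canonical maximum below the finite-size critical temperature by the relative amount $[\zeta(2)/(9\zeta(3))]^{1/3}N^{-1/3}$. The true asymptotic shift is smaller, of order $\sqrt{\ln N/N}$.

\subsection{Non-Gaussian statistics in elongated traps}

Consider cigars with $y$ tending to a positive finite value, at $T/\Tc\to t\in(0,1)$. Then $Y\to y/t$, $\Theta\sim t^3N/\zeta(3)$, and the truncation has vanishing probability. The modes $(k,0,0)$ have $\bar n_\kk\sim T/k$, while all other modes have $\bar n_\kk\le T/\lambda=o(\sigma)$. The sum $\sum_k(\mathcal E_k-1)/k$ is distributed as $\mathcal G-\gamma$, with $\mathcal G$ a standard Gumbel variable~\cite{EL,CD}. Equations~\eqref{eq:limit}, \eqref{eq:limitMCE}, and \eqref{eq:sums} therefore give
\begin{equation}
\frac{\langle n_0\rangle-n_0}{\sqrt{\zeta(2)t^3N/\zeta(3)}}\ \longrightarrow\
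\sqrt{\frac{y}{\zeta(2)t}}\,(\mathcal G-\gamma)+\sqrt r\,\mathcal N
\label{eq:gumbel}
\end{equation}
in distribution, with independent $\mathcal G$ and $\mathcal N$. As before, $r=1$ in the CE and $r=\RR_\infty$ in the MCE.

In this regime $\Tc/\omega_3\asymp N^{1/4}$ and $\Tc/T_0\to1$. The fluctuations thus acquire a one-dimensional component at anisotropies far below those needed for two-step condensation~\cite{vDK}.

\section{Conclusions}

We have determined the maxima of the canonical and microcanonical condensate fluctuations of an ideal Bose gas, uniformly over harmonic traps. Their ratio is fixed by the correlation between the particle number and the energy of the thermal cloud at the critical point. Low-energy modes weaken this correlation. At fixed anisotropy they produce the $N^{-1/3}\ln N$ correction that makes the approach to $\RR_\infty$ slow. For growing anisotropy they change the limit itself, according to Eq.~\eqref{eq:scaling}.

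The results are asymptotic, and we have not tracked the constants in the error terms. At moderate $N$ the expansion parameter $N^{-1/3}\ln N$ is not small, so the unexpanded formula~\eqref{eq:ratio} should be preferred to Eq.~\eqref{eq:expansion}. Our estimates rely on the independence of the modes. Interactions and spatial correlation functions are not treated here.

\appendix
\section{Details of the estimates}
\label{app}

\subsection{Bounds on the cumulants}
\label{app:cum}

Let $b\le1$ and $w\le b/2$. We have $\kappa_p=\sum_{\kk\ne0}F_p(b\varepsilon_\kk-w)$, where $F_p(x)=\sum_rr^{p-1}e^{-rx}$. For $x\ge1$, $F_p\asymp e^{-x}$. For $x\le1$, $F_p\asymp x^{-p}$ if $p\ge1$, and $F_0\asymp\ln(e/x)$. Consequently,
\begin{equation}
F_{p+1}(x)\lesssim(1+1/x)F_p(x),\qquad F_p(x')\lesssim F_p(x)\quad\text{for }x'\ge\max(x/2,x-1).
\label{eq:F}
\end{equation}
The first inequality gives $\kappa_{p+1}\lesssim T\kappa_p$.

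The second gives Eq.~\eqref{eq:expmom}. Indeed, with $x=b-w$ we have $\sigma\ge\max\{1,1/(2\sinh(x/2))\}$, so $1/(4\sigma)\le\min(x/2,1)$. For $|t|\le1/4$, the second derivative of $\ln\EE\,e^{t\xi}$ is therefore $\kappa_2(w+t/\sigma,b)/\sigma^2\lesssim1$.

Next, $(r\varepsilon)^q\lesssim T^qe^{rb\varepsilon/4}$ implies $\kappa_{pq}\lesssim T^q\kappa_p(w,3b/4)$. The map $\kk\mapsto\lfloor\kk/2\rfloor$ is at most eight-to-one and at least halves the energy. Each of the at most seven excited modes mapped to zero contributes at most $F_p(3b/4-w)\lesssim F_p(b-w)$. Hence $\kappa_p(w,3b/4)\lesssim\kappa_p(w,b)$, and $\kappa_{pq}\lesssim T^q\kappa_p$.

From $z(t)\le e^{-3t/4}Z(t/4)\le64e^{-3t/4}Z(t)$ and $Z(rb)\lesssim Z(b)(1/r+b)$, we obtain
\[
e^{rw}z(rb)\lesssim Me^{-rb/8}/r .
\]
Summation gives $\kappa_0\lesssim M$ and $\kappa_1\lesssim M\ln(eT)$. The Cauchy--Schwarz inequality gives $\kappa_1^2\le\kappa_0\kappa_2\lesssim M\sigma^2$.

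For the lower bounds, we use the standard representation $n_\kk=\sum_rr\,c_{\kk r}$, with independent Poisson variables $c_{\kk r}$ of means $\nu_{\kk r}=e^{r(w-b\varepsilon_\kk)}/r$. Each counted object, or cycle, carries $r$ particles and the energy $h=r\varepsilon_\kk$. Thus $\kappa_{pq}=\int r^ph^q\,d\nu$.

The number $J$ of cycles with $r=1$ and $k_1\ge1$ is Poisson with mean $M$. On these cycles the values $k_1-1$ are independent geometric variables with ratio $e^{-b}$. This gives $\kappa_1\ge M$ and $\kappa_{01}\ge TM$. Let $\mathcal F$ contain all information about the cycles except these $J$ values. Then $X$ is determined by $\mathcal F$, whereas $\Var(H|\mathcal F)\asymp JT^2$. Therefore $\kappa_{02}\gtrsim T^2M$ and
\[
v_{\rm MCE}=\Var(X-aH)\gtrsim a^2T^2M\gtrsim a^2\kappa_{02}=\sigma^2-v_{\rm MCE},
\]
so that $v_{\rm MCE}\asymp\sigma^2$.

Finally, $\partial v_{\rm MCE}=\partial\kappa_2-2a\,\partial\kappa_{11}+a^2\partial\kappa_{02}$ for either derivative. With $a\lesssim\min\{1,\sigma/(T\sqrt M)\}$, the preceding bounds show that each term is $O(T\sigma^2)$. This proves Eq.~\eqref{eq:bounds}.

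\subsection{Projection onto the energy shell}
\label{app:shell}

Assume Eq.~\eqref{eq:adm}, and put $m=M^{-1/2}$ and $E=\kappa_{01}$. Expectations refer to $P_{w,b}$, and $S$ is the event $E\le H<E+1$. Conditioning independent occupations in this way is Khintchine's method, familiar from partition theory~\cite{GSE}.

Write $H=\sum_i\omega_iU_i$, with integers $U_i=\sum_\kk k_in_\kk$. The fractional part $f$ of $H-E$ depends only on $U_2$ and $U_3$, so it is determined by $\mathcal F$. Since $H-E-f$ is an integer,
\begin{equation}
\EE[F\one_S]=\frac1{2\pi}\int_{-\pi}^\pi\EE\big[Fe^{-i\theta f}e^{i\theta(H-E)}\big]\,d\theta .
\label{eq:fourier}
\end{equation}
Let $F$ be determined by $\mathcal F$, and let $\|F\|=(\EE|F|^2)^{1/2}$. Given $\mathcal F$, the characteristic function of $H$ has modulus $|\phi(\theta)|^J$, where $|\phi|^{-2}=1+\sin^2(\theta/2)/\sinh^2(b/2)$. The Cauchy--Schwarz inequality gives, for $|\theta|\le\pi$,
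\begin{equation}
\big|\EE[Fe^{i\theta H}]\big|\le\|F\|\,e^{-M(1-|\phi|^2)/2}\le\|F\|\,e^{-cM\min(\theta^2T^2,1)} .
\label{eq:decay}
\end{equation}
Because $T\le e^{\sqrt M}$, the range $|\theta|>b$ contributes less than any power of $m$. We apply Eq.~\eqref{eq:decay} to $F(e^{-i\theta f}-1)$, whose norm is at most $|\theta|\|F\|$. With $u=\theta\sqrt{\kappa_{02}}$, this yields
\begin{equation}
\sqrt{2\pi\kappa_{02}}\;\EE[F\one_S]=\int_{|u|\le m^{-1/3}}\EE\big[Fe^{i\theta(H-E)}\big]\frac{du}{\sqrt{2\pi}}+O\big(\|F\|(m^2+bm)\big).
\label{eq:central}
\end{equation}

For $F=1,\xi,\xi^2$, the integrand is $\chi$, $\chi l_1$, and $\chi(l_2+l_1^2)$, respectively, where
\[
\chi=\EE\,e^{i\theta(H-E)},\qquad l_1=\frac1\sigma\int r(e^{i\theta h}-1)\,d\nu,\qquad l_2=\frac1{\sigma^2}\int r^2e^{i\theta h}\,d\nu .
\]
By Eq.~\eqref{eq:bounds}, the standardized cumulants $\gamma_{pq}=\kappa_{pq}/(\sigma^p\kappa_{02}^{q/2})$ obey $\gamma_{pq}\lesssim m^{p+q-2}$ for $p\le2$. Taylor's formula gives
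\begin{equation}
\begin{aligned}
\chi&=e^{-u^2/2}\big[1-i\gamma_{03}u^3/6+O(m^2(u^4+u^6))\big],\\
l_1&=i\rho u-\gamma_{12}u^2/2+O(m^2|u|^3),\qquad l_2=1+i\gamma_{21}u+O(m^2u^2).
\end{aligned}
\end{equation}
The terms of order $m$ in $\chi$ and in $\chi(l_2+l_1^2)$ are odd in $u$, as is the leading term of $\chi l_1$. They integrate to zero, and we find
\begin{equation}
\sqrt{2\pi\kappa_{02}}\,P_{w,b}(S)=1+O(m^2+bm),\qquad
\EE[\xi|S]=O(m),\qquad
\EE[\xi^2|S]=1-\rho^2+O(m^2+bm).
\label{eq:condmom}
\end{equation}
Equations~\eqref{eq:fourier} and \eqref{eq:decay} also give $\EE[F|S]\lesssim\|F\|$. By Eq.~\eqref{eq:expmom}, $\EE[e^{|\xi|/8}|S]\lesssim1$. The distribution $Q_{w,E}$ is $P_{w,b}(\cdot|S)$ reweighted by $e^{bf}=1+O(b)$. This proves Eq.~\eqref{eq:shell}.

For the limit law, take $F=e^{it\xi}$. At fixed $t$ and $u$,
\[
\int(e^{itr/\sigma}-1)(e^{i\theta h}-1)\,d\nu=-\rho tu+O(\gamma_{21}+\gamma_{12}),
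\]
so the integrand in Eq.~\eqref{eq:central} is $\EE[e^{it\xi}]\,e^{-\rho tu-u^2/2+O(m)}$. Equation~\eqref{eq:decay} provides a dominating function. Along a subsequence, the conditional characteristic function therefore tends to $\EE[e^{itL}]\,e^{t^2\lim\rho^2/2}$. Its modulus cannot exceed $1$, while $\sum_j\ln(1+A_j^2t^2)=o(t^2)$ as $t\to\infty$. Hence $g^2\ge\lim\rho^2$, which proves Eq.~\eqref{eq:limitMCE}.

\subsection{Incommensurate frequencies}
\label{app:incomm}

Let $w=0$. If $\delta\ge1$, Eq.~\eqref{eq:refined} follows from Eq.~\eqref{eq:shell}. Suppose that $\delta<1$. Since $\sigma^2\ge M$, we have $\delta\ge1/\tau_3$. Thus $\tau_3>1$, $M\asymp\Theta$, and $b,m\lesssim\delta$.

Put $\xi_\perp=\xi-a(H-E)/\sigma$. It has variance $1-\rho^2$, is uncorrelated with $H$, and equals $\xi+O(bm)$ on $S$. Let $\mathbf U=(U_1,U_2,U_3)$. For $F=\xi_\perp$ and $F=\xi_\perp^2-(1-\rho^2)$, we show that
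\begin{equation}
\EE\Big[\,\big|\EE[F|\mathbf U]\big|\;\Big|\,S\Big]\lesssim\delta\ln M .
\label{eq:indep}
\end{equation}
As $f$ is a function of $\mathbf U$, this gives $\EE[F(e^{bf}-1)|S]=O(b\delta\ln M)$. Together with Eq.~\eqref{eq:condmom}, it proves Eq.~\eqref{eq:refined}.

We first bound the covariances. With $\bar\varepsilon_i(t)=\omega_i/(e^{t\omega_i}-1)$,
\[
\sigma\omega_i\Cov(\xi_\perp,U_i)=\sum_rr\,\big[(1+a\partial_t)(Z\bar\varepsilon_i)\big]_{t=rb}.
\]
The three expressions sum to zero, so it suffices to bound their differences. For $t\le1$ we have $|\bar\varepsilon_i-1/t|\le\omega_3/2$, $|\bar\varepsilon_i'+1/t^2|\lesssim\omega_3/t$, $|Z'|\le3Z/t$, and $Z\lesssim z$. For $t\ge1$, each bracket is $O(e^{-t})=O(z)$. Therefore
\begin{equation}
\sigma\omega_i|\Cov(\xi_\perp,U_i)|\lesssim\omega_3\sum_rrz(rb)\Big(1+\frac a{rb}\Big)=\omega_3(\sigma^2+aT\kappa_1)\lesssim\omega_3\sigma^2 .
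\label{eq:cov}
\end{equation}

For $\boldsymbol\theta\in[-\pi,\pi]^3$, put $u=\sqrt M\max_i|\theta_i|\tau_i$ and $\chi=\EE\,e^{i\boldsymbol\theta\cdot\mathbf U}$. Keeping only the cycles with $r=1$, we find
\[
|\chi|\le\exp\Big[-\sum_\kk e^{-b\varepsilon_\kk}(1-\cos\boldsymbol\theta\cdot\kk)\Big]\le e^{-c\min(u^2,M)} .
\]
The last step uses the factorization of the sum into three geometric series, as in Eq.~\eqref{eq:decay}. For the two choices of $F$, the quantity $\EE[Fe^{i\boldsymbol\theta\cdot\mathbf U}]$ equals $\chi\tilde l_1$ and $\chi(\tilde l_2+\tilde l_1^2)$, where
\[
\tilde l_p=\sigma^{-p}\int(r-ah)^p\big(e^{ir\boldsymbol\theta\cdot\kk}-1\big)\,d\nu .
\]
Since $|r\boldsymbol\theta\cdot\kk|\le umbh$, Eqs.~\eqref{eq:bounds} and \eqref{eq:cov} give $|\tilde l_1|\lesssim u\delta+u^2m$ and $|\tilde l_2|\lesssim um$. Fourier inversion then yields, for every lattice point $\mathbf j$,
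\begin{equation}
\big|\EE[F\one_{\mathbf U=\mathbf j}]\big|\lesssim\frac{\delta}{\Theta M^{3/2}} .
\label{eq:point}
\end{equation}

For $|t|\tau_i\le1/4$, we have $\ln\EE\,e^{t(U_i-\EE U_i)}\le t^2\omega_i^{-2}\kappa_{02}(0,3b/4)\lesssim t^2\tau_i^2M$. Hence, for a large constant $C$, the inequalities $|U_i-\EE U_i|\le C\tau_i\sqrt{M\ln M}$ fail with probability $O(M^{-6})$. As $\|F\|\lesssim1$, this event contributes $O(M^{-3})$ to $\EE|F|$.

On $S$, the pair $(U_2,U_3)$ determines $U_1$, so only $O(\tau_2\tau_3M\ln M)$ lattice points remain. Summing Eq.~\eqref{eq:point} over them and dividing by $P_{0,b}(S)\asymp1/(T\sqrt M)$ proves Eq.~\eqref{eq:indep}.

It remains to bound $\Delta$ for $\Tc/2\le T\le\Tc$. There $\kappa_1\asymp N$, $\sigma\asymp\sigc\gtrsim T$, and $1/M\lesssim\eta^2$. If $T\sigma\ge\kappa_1$, then $b\lesssim\eta$. The same holds if $\tau_3<1$, because then $\kappa_1\lesssim T^2$ by Eq.~\eqref{eq:sums} and monotonicity in the frequencies. In the remaining case $T^2\lesssim\kappa_1$, so Eq.~\eqref{eq:sums} gives $N\asymp\Theta\asymp M$. Using $\Theta\le(\tau_1\tau_3)^2$, we obtain $b\delta=\sigma/(\tau_1\tau_3\sqrt M)\lesssim\eta$. Here $\eta\lesssim b\lesssim N^{-1/3}$, so $\ln M\lesssim\ln(1/\eta)$. In all cases $\Delta\lesssim\eta\ln(1/\eta)$.

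\subsection{Very high energies}
\label{app:high}

Let $W_n$ count the $n$-particle states in the shell $[E,E+1)$, where $E\ge N^4$. Let $\varrho(u)$ count the single-particle states with energy in $[u,u+1)$. For $u\ge0$, it equals the number of pairs with $\omega_2k_2+\omega_3k_3<u+1$. Thus $\varrho$ is nondecreasing, and halving $k_2$ and $k_3$ shows that $\varrho(u)\le4\varrho(u/2)$.

Let $2\le n\le N$. Removing a most energetic particle from a state counted by $W_{n-1}$ leaves an $(n-2)$-particle state $\alpha$ with $u_\alpha=E-H_\alpha\ge E/(2N)$. Hence $W_{n-1}\le\sum_\alpha\varrho(u_\alpha)$, where the sum runs over all such states.

Conversely, add to $\alpha$ one particle in a mode $(j,0,0)$ with $j\le u_\alpha/2$, and another with energy in $[u_\alpha-j,u_\alpha-j+1)$. This can be done in at least $u_\alpha\varrho(u_\alpha)/8$ ways, and each $n$-particle state arises at most $N^2$ times. For $N\ge32$,
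\[
W_n\ge\frac{E}{16N^3}\,W_{n-1}\ge2W_{n-1}.
\]
Since $W_0=0$, we conclude that $P_{N,E}(n_0\ge j)=W_{N-j}/W_N\le2^{-j}$. The variance of $n_0$ is therefore $O(1)$.

\subsection{Evaluation of the spectral sums}
\label{app:sums}

At $w=0$,
\[
\kappa_1=\sum_rz(rb),\qquad \kappa_2=\sum_rrz(rb),\qquad \kappa_{11}=-\sum_rrz'(rb),\qquad \kappa_{02}=\sum_rrz''(rb).
\]
For $\tau_3\ge1$, the product form of $Z$ gives
\begin{equation}
z(rb)=
\begin{cases}
\Theta r^{-3}[1+O(r/\tau_3)], & r\le\tau_3,\\
\tau_1\tau_2r^{-2}[1+O(\tau_3/r+r/\tau_2)], & \tau_3<r\le\tau_2,\\
(e^{r/\tau_1}-1)^{-1}+O\big((1+\tau_1/r)e^{-r/\tau_2}\big), & r>\tau_2 .
\end{cases}
\end{equation}
The three ranges contribute $\zeta(2)\Theta$, $\tau_1\tau_2\ln(\tau_2/\tau_3)$, and $\zeta(2)\tau_1^2$ to $\kappa_2$, with a total error $O(\tau_1\tau_2\ln(e\tau_3))$. They give $\zeta(3)\Theta+O(\tau_1\tau_2+\tau_1\ln(e\omega_2))$ for $\kappa_1$.

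In the first range, $-z'$ and $z''$ equal $3T\Theta r^{-4}$ and $12T^2\Theta r^{-5}$, with the relative error $O(r/\tau_3)$. In the other two we use $|z^{(q)}(t)|\lesssim t^{-q}z(t/2)$ and $\sum_{r>\tau_3}z(rb/2)\lesssim\Theta d$. This proves Eq.~\eqref{eq:sums}.

For fixed frequencies, $\bar z(t)-t^{-3}-\Lambda t^{-2}$ is $O(1/t)$ for $t\le1$ and $O(t^{-2})$ for $t\ge1$. The same bounds hold after applying $t\partial_t$ or $t^2\partial_t^2$. Summing over $t=r/\tau$ gives the expansions of $\kappa_1$, $\kappa_{11}$, and $\kappa_{02}$ in Eq.~\eqref{eq:fixed}.

For $\kappa_2=\tau\sum_r(t\bar z)_{t=r/\tau}$, the terms $t^{-2}$ and $\Lambda\one_{t<1}/t$ give $\zeta(2)\tau^3+\Lambda\tau^2(\ln\tau+\gamma)+O(\tau)$. What remains is the integrand of $I$. It is integrable and of bounded variation, so it contributes $I\tau^2+O(\tau)$.

\end{document}
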